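\documentclass[journal,10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Elementary Derivation of Upper Bounds on Sizes of Codes with Minimum Distance Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $A(n,d)$ for the size of a largest binary code of length $n$ and minimum distance at least $d$. Kim and Toan proved $A(18,8)\leq 71$ and $A(19,8)\leq 131$ by solving semidefinite programs built from tables of bounds on constant-weight and doubly-constant-weight codes. We derive both bounds by hand from two entries of those tables, using one cubic polynomial, one quadratic polynomial, and a short count. A separate argument gives $A(18,8)\leq 70$ with no table entry and no computer.
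\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\mathcal F=\{0,1\}$. For $X,Y\in\mathcal F^n$, the {\em distance} $d(X,Y)$ counts the coordinates in which $X$ and $Y$ disagree. We call $\mathcal C\subseteq\mathcal F^n$ an $(n,d)$ {\em code} if its elements, the {\em codewords}, are pairwise at distance at least $d$. The maximum of $|\mathcal C|$ over all $(n,d)$ codes is $A(n,d)$. If each codeword is also required to have exactly $w$ ones, the maximum is $A(n,d,w)$.

The classical upper bound on $A(n,d)$ is Delsarte's linear programming bound \cite{d}. In 1978, Best, Brouwer, MacWilliams, Odlyzko, and Sloane strengthened it with constraints coming from constant-weight codes \cite{bbm}. In 2005, Schrijver introduced a semidefinite program based on triples of codewords \cite{s}, and Gijswijt, Mittelmann, and Schrijver later passed to quadruples \cite{gms}. In 2012, Kim and Toan added several families of linear constraints to Schrijver's program and obtained the following result \cite{kt}.

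\begin{theorem}\label{main} (Kim and Toan).
$A(18,8)\leq 71$ and $A(19,8)\leq 131$.
\end{theorem}

Their programs are solved numerically and take tables of known bounds as input. Two of the tabulated bounds are
\begin{equation}\label{input}
A(18,8,8)\leq 49 \quad\mbox{ and }\quad A(19,8,8)\leq 78,
\end{equation}
which \"Osterg\aa rd had established by computer in 2010 \cite{o}. In 2016, Polak added constant-weight constraints to the quadruple program and obtained $A(18,8)\leq 70$. He also noted that this program gives $A(19,8)\leq 131$ when only the constraint for weight $8$ is added \cite{p}. In 2019, a further computer classification by \"Osterg\aa rd gave the exact values $A(18,8)=64$ and $A(19,8)=128$ \cite{o2}.

In this paper, we show that Theorem \ref{main} needs no semidefinite programming. Of the input used in \cite{kt} we keep only (\ref{input}), and every other step is proved below. The proof occupies Sections \ref{s19}, \ref{sfar}, and \ref{s71}. Its method is that of \cite{d} and \cite{bbm}. In particular, our constraints for length $18$ are analogues of the constraint $B_{12}+3B_{14}+7B_{16}\leq 7$ used for length $17$ in \cite{bbm} (see \cite{b}).

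Section \ref{s70} and the appendix are not needed for Theorem \ref{main}. They show that for length $18$ even (\ref{input}) can be dropped, and they recover Polak's bound by hand. For length $19$ we have not removed the dependence on (\ref{input}); without it we obtain only $A(19,8)\leq 140$. The bounds on $A(n,d,w)$ that are also computed in \cite{kt} are not considered here.

\section{Upper Bound on $A(19,8)$}\label{s19}

\subsection{Delsarte's Linear Programming Bound}

Let $\mathcal C\subseteq\mathcal F^n$ have size $M\geq 1$. For $X\in\mathcal C$, let $a_i(X)$ be the number of codewords at distance $i$ from $X$. The {\em distance distribution} of $\mathcal C$ consists of the averages
$$B_i=\frac1M\sum_{X\in\mathcal C}a_i(X).$$
We use the following special case of Delsarte's bound.

\begin{lemma}\label{del}
If $f(s)=c_0+c_1s+c_2s^2+c_3s^3$ with $c_1,c_2,c_3\geq 0$, then
\begin{equation}
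(c_0+nc_2)M\leq\sum_{i=0}^n f(n-2i)B_i.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write the codewords as vectors with entries $\pm1$, so that codewords at distance $i$ have inner product $n-2i$. For $k\geq1$,
$$\sum_{x,y\in\mathcal C}(x\cdot y)^k=\sum_{j_1,\ldots,j_k=1}^n\Bigl(\sum_{x\in\mathcal C}x_{j_1}\cdots x_{j_k}\Bigr)^2\geq0.$$
For $k=2$, the terms with $j_1=j_2$ already contribute $nM^2$. Hence, $\sum_{x,y}f(x\cdot y)\geq(c_0+nc_2)M^2$. Now divide by $M$.
\end{IEEEproof}

Replacing the last coordinate of an $(n,8)$ code by a parity check on the others gives an $(n,8)$ code of the same size in which all distances are even. We therefore assume that our codes of lengths $18$ and $19$ have only even distances. Also, translating a codeword $X$ to the zero vector shows that $a_8(X)\leq A(n,8,8)$, so
\begin{equation}\label{b8}
B_8\leq A(n,8,8).
\end{equation}

\subsection{Proof of Theorem \ref{main} for Length $19$}

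Let $\mathcal C$ be a $(19,8)$ code and take
$$f(s)=(s+1)(s+5)(s+9)=s^3+15s^2+59s+45.$$
The distances $10,12,14,16,18$ correspond to $s=-1,-5,-9,-13,-17$, and $f(s)\leq0$ at each of these values. Since $f(19)=13440$ and $f(3)=384$, Lemma \ref{del}, (\ref{b8}), and (\ref{input}) give
$$330M\leq 13440+384B_8\leq 13440+384\cdot78=43392<330\cdot132.$$
Therefore, $A(19,8)\leq131$. \hfill$\blacksquare$

\section{Upper Bounds on $A(18,8)$}

\subsection{A Linear Constraint on Distance Distributions}\label{sfar}

We begin with a form of Johnson's counting argument \cite{j}. The functions
$$e(\lambda)=\tfrac12(\lambda-2)(\lambda-3)\quad\mbox{ and }\quad g(\lambda)=\tfrac12(\lambda-1)(\lambda-2)$$
are nonnegative on the integers.

\begin{lemma}\label{john}
Suppose that $r$ five-element subsets of a $v$-set pairwise share at most one point, and let $\lambda_u$ of them contain the point $u$. Then
\begin{equation}\label{eg}
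\sum_u e(\lambda_u)\leq\binom r2-10r+3v\quad\mbox{ and }\quad\sum_u g(\lambda_u)\leq\binom r2-5r+v.
\end{equation}
In each inequality, equality holds if and only if every two of the subsets meet. In particular, $r\leq7,6,4$ for $v=17,15,14$, respectively.
\end{lemma}

\begin{IEEEproof}
We have $\sum_u\lambda_u=5r$, and $\sum_u\binom{\lambda_u}2$ is the number of intersecting pairs of subsets. Now use $e(\lambda)=\binom\lambda2-2\lambda+3$ and $g(\lambda)=\binom\lambda2-\lambda+1$. For $(v,r)=(17,8),(15,7),(14,5)$, one of the right-hand sides in (\ref{eg}) is negative.
\end{IEEEproof}

Fix a codeword $X$ of an $(18,8)$ code and write $a_i=a_i(X)$. We call the coordinates {\em points} and represent each codeword by the set of points where it agrees with $X$. Codewords at distances $12,14,16,18$ from $X$ become sets of sizes $6,4,2,0$. We call the $6$-sets {\em blocks}. Any two representing sets have symmetric difference of size at least $8$, which gives the following.
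\begin{itemize}
\item Two blocks share at most two points, a block and a $4$-set share at most one, and two $4$-sets are disjoint.
\item If there is a $2$-set, then it is disjoint from every block, and $a_{16}=1$, $a_{14}=a_{18}=0$.
\item If $a_{18}=1$, then $a_{12}=a_{14}=a_{16}=0$.
\end{itemize}
Lemma \ref{john} applies to the blocks through a given point, once that point is deleted. Hence, every point lies in at most seven blocks.

\begin{proposition}\label{far}
We have $a_{14}\leq4$, and
\begin{equation}\label{list}
a_{12}\leq21,\ 19,\ 17,\ 14,\ 7\quad\mbox{ for }\quad a_{14}=0,\ 1,\ 2,\ 3,\ 4,
\end{equation}
respectively. If $a_{16}=1$, then $a_{12}\leq16$. Consequently,
\begin{equation}\label{c35}
B_{12}+7B_{14}+18B_{16}+34B_{18}\leq35.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $k=a_{14}$. The $4$-sets are disjoint, so $k\leq4$. Each block contains at least $6-k$ of the $18-4k$ points outside the $4$-sets. Thus, $(6-k)a_{12}\leq7(18-4k)$, which gives (\ref{list}).

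If $a_{16}=1$, the blocks lie in a set of $16$ points. By Lemma \ref{john} with $v=15$, each of these points is in at most six blocks, so $a_{12}\leq16$.

In every case, $a_{12}+7a_{14}+18a_{16}+34a_{18}\leq35$. Averaging over $X$ gives (\ref{c35}).
\end{IEEEproof}

\subsection{Proof of Theorem \ref{main} for Length $18$}\label{s71}

Take
$$f(s)=(s+2)(5s+22)=5s^2+32s+44.$$
Lemma \ref{del}, (\ref{b8}), (\ref{input}), and (\ref{c35}) give
\begin{align*}
134M&\leq32\,(70+4B_8+B_{12}+7B_{14}+18B_{16}+34B_{18})\\
&\leq32\,(70+4\cdot49+35)=9632<134\cdot72.
\end{align*}
Therefore, $A(18,8)\leq71$. This completes the proof of Theorem \ref{main}. \hfill$\blacksquare$

\subsection{An Improved Bound without Tables}\label{s70}

We now sharpen (\ref{list}) far enough to use a polynomial that vanishes at distance $8$. No bound on $B_8$ is then required.

Keep $X$ fixed. Let $\lambda_{pu}$ be the number of blocks containing two distinct points $p$ and $u$, and call a point {\em full} if it lies in seven blocks. A point of a $4$-set lies in at most four blocks, by Lemma \ref{john} with $v=14$. For a full point $p$, the same lemma gives
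\begin{equation}\label{full}
\sum_{u\neq p}e(\lambda_{pu})\leq2.
\end{equation}
For a $4$-set $T$, the sum $\sum_{t\in T}\lambda_{pt}$ counts the blocks through $p$ that meet $T$. Since $e(\lambda)\geq2-\lambda$,
\begin{equation}\label{cost}
\sum_{t\in T}e(\lambda_{pt})\geq8-\sum_{t\in T}\lambda_{pt}\geq1.
\end{equation}

\begin{proposition}\label{sharp}
$a_{12}+3a_{14}\leq21$.
\end{proposition}

\begin{IEEEproof}
The cases $a_{14}=0$ and $a_{14}=4$ follow from (\ref{list}).

{\em Case $1$: $a_{14}=1$.} Let $T$ be the $4$-set and suppose that $a_{12}=19$. Since $6\cdot19=14\cdot7+4\cdot4$, all $14$ points outside $T$ are full, and exactly $16$ blocks meet $T$. By (\ref{full}) and (\ref{cost}), $\sum_{t\in T}\lambda_{pt}\geq6$ for each $p\notin T$. Summing over $p$ gives $16\cdot5\geq14\cdot6$, which is false.

{\em Case $2$: $a_{14}=2$.} The appendix shows that $a_{12}\leq15$.

{\em Case $3$: $a_{14}=3$.} By (\ref{full}) and (\ref{cost}), no point is full. Each block contains at least three of the six points outside the $4$-sets, so $3a_{12}\leq6\cdot6$.
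\end{IEEEproof}

\begin{lemma}\label{pair}
If an $(18,8)$ code has more than $68$ codewords and $X,Y$ are codewords at distance $16$, then $a_{12}(X)+a_{12}(Y)\leq30$.
\end{lemma}

\begin{IEEEproof}
Otherwise, by Proposition \ref{far}, we may assume that $a_{12}(X)=16$ and $a_{12}(Y)\geq15$. Let $P$ be the $2$-set on which $X$ and $Y$ agree. Divide the codewords into four classes by their entries on $P$, and regard them as $\pm1$ vectors on the other $16$ coordinates. Distinct vectors in one class have nonpositive inner product. Hence, each class has at most $32$ vectors, by Lemma \ref{del} with $n=16$ and $f(s)=s(s+16)$.

Let $D$ be the class that differs from $X$ at both points of $P$. It contains every codeword at distance $12$ from $X$ or from $Y$. No codeword is of both kinds, since $d(X,Z)+d(Y,Z)=20$ for $Z\in D$.

Each point outside $P$ lies in at most six, and therefore exactly six, of the $16$ blocks of $X$. The intersections of one block with the other $15$ thus have total size $30$, so all have size two. The corresponding vectors $h_1,\ldots,h_{16}\in D$ then form an orthogonal basis of $\mathbb R^{16}$. In this basis, the other vectors of $D$ have nonpositive coordinates. Their supports are disjoint because their mutual inner products are nonpositive. There are at least $15$ of them, so at least $14$ have a support of size one. We may therefore assume that $-h_1,\ldots,-h_{14}\in D$.

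Let $z$ belong to a class that differs from $D$ at exactly one point of $P$. Its inner product with each vector of $D$ is at most $2$, so $|z\cdot h_i|\leq2$ for $i\leq14$. Since $\sum_i(z\cdot h_i)^2=256$, either $z\cdot h_{15}\leq-10$ or $z\cdot h_{16}\leq-10$. If two vectors $z,z'$ of this class satisfied the same one of these inequalities, then
$$16\,z\cdot z'=\sum_{i=1}^{16}(z\cdot h_i)(z'\cdot h_i)\geq-14\cdot4+100-2\cdot16>0,$$
which is impossible. Hence, the code has at most $32+32+2+2=68$ codewords, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{t70}
$A(18,8)\leq70$.
\end{theorem}

\begin{IEEEproof}
Suppose that $M\geq71$, and consider $a_{12}+3a_{14}+6a_{16}+10a_{18}$ at each codeword. If $a_{16}=0$, this quantity is at most $21$, by Proposition \ref{sharp} or because $a_{18}=1$. The codewords with $a_{16}=1$ fall into pairs at distance $16$, and by Lemma \ref{pair} the average over each pair is at most $15+6=21$. Lemma \ref{del} with $f(s)=s^2-4$ now gives
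$$14M\leq320+32\,(B_{12}+3B_{14}+6B_{16}+10B_{18})\leq992<14\cdot71,$$
a contradiction.
\end{IEEEproof}

Table \ref{tab} compares the bounds. The entry $140$ follows from Theorem \ref{t70} by splitting a $(19,8)$ code according to its last coordinate.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Upper bounds for $A(n,8)$}
\label{tab}
\centering
\begin{tabular}{|r|r|r|r|r|r|r|}
\hline
 & Schrijver & quadruple & Kim and & by hand & by hand & exact\\
$n$ & bound & bound \cite{gms} & Toan \cite{kt} & from (\ref{input}) & without (\ref{input}) & value \cite{o2}\\
\hline\hline
18 & 80 & 72 & 71 & 71 & 70 & 64\\
19 & 142 & 135 & 131 & 131 & 140 & 128\\
\hline
\end{tabular}
\end{table}

\appendix[Upper Bound on $a_{12}$ When $a_{14}=2$]

Let $T_1,T_2$ be the two $4$-sets and let $R$ consist of the other ten points. Suppose that there are $16$ blocks, and discard any further ones. We derive a contradiction in four steps.

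{\em Step $1$: The blocks form a $4\times4$ array.} Each block has at least four points in $R$. There are thus at least $64$ incidences on $R$, so at least four points are full. For a full point $p$, equality must hold in (\ref{full}), and in (\ref{cost}) for both $4$-sets. This has three consequences.
\begin{itemize}
\item Any two blocks through $p$ share exactly two points.
\item On each $T_i$, the numbers $\lambda_{pt}$ are $2,2,2,1$. In particular, each block through $p$ meets both $4$-sets.
\item On $R\setminus\{p\}$, the numbers $\lambda_{pu}$ are $2$ or $3$. Their sum is $21$, so exactly three equal $3$.
\end{itemize}

Suppose that a block $K$ misses a $4$-set, say $T_1$. Then $K$ has at least five points in $R$, none of them full. The number of incidences on $R$ is at least $65$ and at most $5\cdot7+5\cdot6=65$. Hence, $K$ contains a point $t\in T_2$, and all other blocks meet both $4$-sets. It follows that $t$ lies in four blocks. The three other than $K$ each contain at least three of the five points of $R\setminus K$. Two of them then share two points besides $t$, which is impossible.

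So every block meets both $4$-sets, and each $t\in T_i$ lies in exactly four blocks. By Lemma \ref{john} with $(v,r)=(14,4)$, these four blocks pairwise share exactly one point besides $t$, and they cover each point outside $T_i$ once or twice. They therefore cover each point of the other $4$-set exactly once.

We may now place the blocks in an array with rows indexed by $T_1$ and columns by $T_2$. A {\em cell} is identified with the four points of its block that lie in $R$, and a {\em line} is a row or a column. The array has the following properties.
\begin{itemize}
\item[(a)] Two cells in a line share exactly one point, and each point of $R$ occurs once or twice in each line.
\item[(b)] Any two cells share at most two points.
\end{itemize}

{\em Step $2$: The cells through a full point.} Let $p$ be full. Number its cells with the digits $1,\ldots,7$, and call two of them adjacent if they lie in a line. The rows and the columns each contribute three disjoint edges. The resulting graph is therefore a path on seven vertices, a path on three vertices together with a $4$-cycle, or an isolated vertex together with a $6$-cycle.

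{\em Label} each point of $R\setminus\{p\}$ by the set of numbered cells containing it. The labels are three triples and six pairs. Two nonadjacent digits lie in exactly one common label, and two adjacent digits lie in none. Each digit is in three labels, so a digit with $j$ neighbors is in $3-j$ triples.

In particular, the two ends of a nontrivial path are each in two triples. They share exactly one triple, and every triple contains an end. This excludes the path on three vertices, whose middle vertex would be in no triple.

{\em Step $3$: The path on seven vertices does not occur.} Number the cells along the path. After transposing if necessary, the rows contain the digits $1,23,45,67$ and the columns contain the digits $12,34,56,7$. We write, for example, $[23|56]$ for the cell in row $23$ and column $56$. By Step 2, the triples are
$$137,146,257,\quad\mbox{ or }\quad147,136,257,\quad\mbox{ or }\quad157,136,247.$$
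The {\em reflection} $i\mapsto8-i$, combined with transposition, exchanges the first and third possibilities. We consider the first two.

A cell without $p$ consists of four labels. By (a) and (b), these use each digit of its row and column exactly once, and no digit three times. Consider a cell whose row and column contain four digits in all. One label avoids these digits, four labels contain one of them, and four labels contain two. There are thus five candidates for the cell: the four labels of the second kind, or the avoiding label together with one label of the third kind and the two complementary labels of the second kind. Table \ref{cand} lists the candidates that use no digit three times.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Candidates for three cells}
\label{cand}
\centering
\begin{tabular}{|c|l|l|}
\hline
 & Case 1 & Case 2\\
\hline
labels & $137,146,257,15,24,26,35,36,47$ & $136,147,257,15,24,26,35,37,46$\\
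\hline\hline
$[23|56]$ & $\{137,15,26,47\}$, $\{15,24,36,47\}$ & $\{15,24,37,46\}$, $\{147,15,26,37\}$\\
$[45|12]$ & $\{137,26,35,47\}$, $\{15,26,36,47\}$ & $\{147,26,35,37\}$, $\{136,257,37,46\}$, $\{15,26,37,46\}$\\
$[67|12]$ & $\{15,24,36,47\}$, $\{15,26,35,47\}$ & $\{15,24,37,46\}$, $\{15,26,35,37\}$\\
\hline
\end{tabular}
\end{table}

{\em Case $1$.} Property (b) forces $[23|56]=\{15,24,36,47\}$ and $[45|12]=\{137,26,35,47\}$. Each candidate for $[67|12]$ shares at least three points with one of these cells, contrary to (b).

{\em Case $2$.} The reflection preserves the set of labels, the position $[67|12]$, and each of the two candidates for that position. Any deduction from one of these candidates therefore also holds in reflected form.

If $[67|12]=\{15,24,37,46\}$, then (a) forces $[45|12]=\{147,26,35,37\}$. By reflection, $[67|34]=\{147,15,26,35\}$. These two cells violate (b).

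If $[67|12]=\{15,26,35,37\}$, then (a) forces $[45|12]=\{136,257,37,46\}$. The label $26$ must occur in row $45$, so it lies in $[45|7]$. The other three labels of $[45|7]$ use each of the digits $4,5,7$ once. If $257$ were among them, $136$ would be too, and the intersection with $[45|12]$ would violate (a). So the digit $5$ comes from $15$ or $35$. Comparison with $[67|12]$ now excludes $37$, so the digit $7$ comes from $147$, and the last label is $136$. Since the digit $1$ cannot occur three times, $[45|7]=\{136,147,26,35\}$. By reflection, $[1|34]=\{147,257,26,35\}$. Again (b) is violated.

{\em Step $4$: The remaining configuration does not occur.} Every full point $p$ now has an isolated cell $E_p$, which consists of $p$ and the three points $u$ with $\lambda_{pu}=3$. The other six cells through $p$ lie in the $3\times3$ subarray avoiding the lines of $E_p$, with two in each line of that subarray.

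Suppose that $\lambda_{pq}=3$ for two full points, so that both $E_p$ and $E_q$ contain $p$ and $q$. If $E_p=E_q$, then $p$ and $q$ share at least $6+6-9=3$ further cells. If $E_p\neq E_q$, then each of $p,q$ occupies three of the four cells avoiding the lines of $E_p$ and $E_q$, so they share at least two further cells. Either way $\lambda_{pq}\geq4$, a contradiction. Hence, $p$ is the only full point in $E_p$.

Let $u\in R$ be a point that is not full, and let it lie in $r$ cells. By (a), $4\leq r\leq6$, and $2(r-4)$ pairs of these cells lie in a line. Such pairs share only $u$, and the other pairs share at most one more point. Since $\sum_{v\in R\setminus\{u\}}\lambda_{uv}=3r$, we get
\begin{equation}\label{last}
\sum_{v\in R\setminus\{u\}}g(\lambda_{uv})\leq\binom r2-2(r-4)-3r+9.
\end{equation}
The right-hand side is $3,2,2$ for $r=4,5,6$, respectively.

Let $m\geq4$ be the number of full points. Since $g(3)=1$, the left-hand sides of (\ref{last}) for the other $10-m$ points add up to at least $3m$. Thus, $m\leq5$. If $m=5$, all five of these points have $r=4$, which gives only $55$ incidences on $R$ instead of $64$. So $m=4$, the other six points have $r=6$, and equality holds in (\ref{last}) for each of them.

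Together with Step 1, this equality shows that two cells not in a line share either no point or two points. The points of $E_p$ lie in $7,6,6,6$ cells, so the intersections of $E_p$ with the other cells have total size $21$. The six cells in its lines contribute $6$. This leaves $15$ as a sum of nine even numbers, a contradiction. Hence, $a_{12}\leq15$. \hfill$\blacksquare$

\end{document}
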